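\documentclass[10pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{theorem}

\theoremstyle{change}
{\theorembodyfont{\rmfamily}
\newtheorem{rem}{Remark.}[section]}
{\theorembodyfont{\itshape}
\newtheorem{lem}[rem]{Lemma.}
\newtheorem{prop}[rem]{Proposition.}
\newtheorem{thm}[rem]{Theorem.}
\newtheorem{cor}[rem]{Corollary.}}

\newenvironment{para}
  {\begin{trivlist}\refstepcounter{rem}\item\textbf{\therem.}}
  {\end{trivlist}}
\newenvironment{proof}
  {\begin{trivlist}\item\textit{Proof.}}
  {\mbox{~}\hfill$\square$\end{trivlist}}

\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\tr}{\mathrm{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Mat}{Mat}
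\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{On large exceptional cliques of integer matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We show that there are $2^{n^{1-o(1)}}$ integer $n\times n$ matrices whose
pairwise differences all have determinant $\pm1$. There cannot be more than
$2^n$, and the best lower bound in the literature is $n^2$. For $n\times m$
matrices with $m<n$, where the differences are required to have integer left
inverses, we show that the maximum is exactly $2^n$.
\end{abstract}

\section{Introduction.}\label{se:intro}

\begin{para}
A subset of a ring is called an \emph{exceptional clique\/} if the difference
of any two of its distinct elements is a unit. Lenstra \cite{lenstra} used
such sets to prove that certain number fields are Euclidean. They also occur
in secret sharing and in zero-knowledge proofs over groups of unknown order,
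where one cannot divide by any integer other than $\pm1$; see \cite{df} and
\cite{bc}. These applications lead to the following question: What is the
largest size $\omega(n)$ of an exceptional clique in the matrix ring
$\Mat_n(\ZZ)$?

Reduction modulo $2$ gives $\omega(n)\leq 2^n$. Equality holds for $n\leq4$;
see Bartoli and Cascudo \cite{bc} and Boutros, Cascudo, Cramer, van Gent, and
Xing \cite{bccgx}. For large $n$ the known cliques are far smaller. A
cyclotomic construction of Leutbecher and Niklasch \cite{ln} yields
$\omega(n)\geq 2n$ when $2n+1$ is prime. The main theorem of \cite{bccgx}
yields $\omega(n)\geq n^2$ for infinitely many $n$, all of the form $p-1$ with
$p$ prime, while the bound obtained there for arbitrary $n$ is linear. In the
present paper we prove that
\begin{equation}\label{eq:main}
  \omega(n)=2^{\,n^{1-o(1)}}
\end{equation}
as $n$ tends to infinity through all integers (Theorem~\ref{thm:main}). Thus
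the least dimension which admits a clique of $N$ matrices is
$(\log N)^{1+o(1)}$. We do not decide whether the term $o(1)$ can be removed,
i.e., whether $\omega(n)\geq 2^{cn}$ for a constant $c>0$.

The construction starts in Section~\ref{se:cliques} with the Toeplitz matrices
of polynomials with $k$ coefficients from $\{0,1\}$. Their rectangular
versions were used by Cramer and Damg{\aa}rd \cite{cd}. The difference of two
square ones has $\delta$ zero rows and $\delta$ zero columns, and is
invertible otherwise; here $\delta$ is the first position at which the two
polynomials differ. A block of size $\delta$ in the upper right corner would
repair this. However, the block depends on the \emph{pair\/} of polynomials,
whereas we have to assign one matrix to each polynomial.

We therefore let the matrices compute the missing block. The calculus for this
is that of linear fractional realizations, which we recall in
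Section~\ref{se:real}. The obvious realization has size of order $k^2$. In
Section~\ref{se:equality} we reduce this to $k^{1+o(1)}$ by combining
interpolation at cyclotomic units, Kronecker powers, and Reed--Solomon codes
(Corollary~\ref{cor:prefix}). A saving from computing many copies of one
function is known for branching programs from the work of Potechin
\cite{potechin}. There the cost per copy is linear in the length of the input;
here it has to be much smaller. In Section~\ref{se:square} we place the
realization inside a Toeplitz matrix (Lemma~\ref{lem:embed}). For this we
extract many independent products from one product of polynomials by means of
Behrend's sets without arithmetic progressions \cite{behrend}, a device taken
from Coppersmith and Winograd \cite{cw}.

The question has also been studied for $n\times m$ matrices with $m<n$, the
differences being required to have integer left inverses. In \cite{bccgx} the
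upper bound $2^n$ is shown to be attained if $n+1$ is a safe prime and
$m\leq n/2$. In Section~\ref{se:rect} we show that it is attained for all
$m<n$ (Corollary~\ref{cor:rect}). This is much easier than the square case. It
follows from a known form of strong approximation, whose short proof is given
in an Appendix.
\end{para}

\begin{para}
Matrices have integer entries unless stated otherwise, and they act on column
vectors. A square matrix is \emph{unimodular\/} if its determinant is $\pm1$;
this includes the empty matrix. We write $F^\tr$ for the transpose of $F$,
$\oplus$ for the block diagonal sum, and $\otimes$ for the Kronecker product.
The symbol $[i,j)$ denotes an interval of integers. All logarithms are to the
base $2$.
\end{para}

\section{Cliques and differences.}\label{se:cliques}

\begin{para}\label{:difference}
A \emph{matrix function\/} on a set $\Omega$ is a mapping of $\Omega$ into the
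matrices of some fixed format. Operations on matrix functions are understood
pointwise. A matrix function $L$ on a product $X\times X$ is called a
\emph{difference\/} if there is a matrix function $F$ on $X$ with
\begin{equation}
  L(a,b)=F(a)-F(b)\quad\mbox{for all }a,b\in X.
\end{equation}
Sums and transposes of differences are differences, and so are their products
with constant matrices. If $L$ is a difference of format $n\times n$, $n\geq1$,
and $L(a,b)$ is unimodular whenever $a\neq b$, then the values of $F$ form an
exceptional clique. Hence $\omega(n)\geq\#X$.

On the other hand, the first columns of the members of an exceptional clique
are distinct modulo $2$. This gives $\omega(n)\leq2^n$.
\end{para}

\begin{para}\label{:toeplitz}
Let $X_k:=\{0,1\}^k$. We identify $a=(a_0,\ldots,a_{k-1})\in X_k$ with the
polynomial $\sum_l a_lt^l$, and we put $a_l:=0$ for $l\notin[0,k)$. For
$a\neq b$ let $\delta(a,b)$ be the least $l$ with $a_l\neq b_l$.

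Let $n\geq k$. We identify $\ZZ^n$ with $\ZZ[t]/(t^n)$, so that the rows and
columns of an $n\times n$ matrix are indexed by $[0,n)$. Let $T(a,b)$ be the
matrix of multiplication by $a-b$. Its entry in position $(i,j)$ is
$a_{i-j}-b_{i-j}$, and $T$ is a difference on $X_k\times X_k$.

We call an $n\times n$ matrix \emph{$\delta$-triangular\/} if its entry in
position $(i,j)$ is $0$ for $i-j<\delta$ and $\pm1$ for $i-j=\delta$. For
$a\neq b$ the matrix $T(a,b)$ is $\delta(a,b)$-triangular. The next lemma says
how such a matrix can be made unimodular.
\end{para}

\begin{lem}\label{lem:corner}
Let $w,\delta\geq0$ and $n\geq2w+\delta$. Let $T'$ and $Y$ be $n\times n$
matrices, with $T'$ being $\delta$-triangular. Suppose that

\begin{enumerate}\itemsep0pt
\item the non-zero rows of $Y$ have indices in $[0,\delta)\cup[n-w,n)$,
\item the non-zero columns of $Y$ have indices in $[0,w)\cup[n-\delta,n)$,
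\item the submatrix of $Y$ on $[0,\delta)\times[n-\delta,n)$ is unimodular.
\end{enumerate}
Then $T'+Y$ is unimodular.
\end{lem}

\begin{proof}
Partition the row and column indices as follows:
\[
\begin{array}{lll}
  \mathcal R_1=[\delta,w+\delta), & \mathcal R_2=[0,\delta), &
  \mathcal R_3=[w+\delta,n),\\[2pt]
  \mathcal C_1=[0,w), & \mathcal C_2=[n-\delta,n), &
  \mathcal C_3=[w,n-\delta).
\end{array}
\]
The matrix $Y$ vanishes in the rows $\mathcal R_1$ and in the columns
$\mathcal C_3$. The matrix $T'$ vanishes in the rows $\mathcal R_2$, in the
columns $\mathcal C_2$, and on $\mathcal R_1\times\mathcal C_3$. So $T'+Y$
vanishes on $\mathcal R_i\times\mathcal C_j$ for $i<j$. Its first and third
diagonal blocks are those of $T'$, which are triangular with diagonal entries
$\pm1$. Its second diagonal block is the submatrix in (c).
\end{proof}

\section{Realizations.}\label{se:real}

\begin{para}\label{:real}
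Let $F$ and $Z$ be matrix functions on $\Omega$, where $Z$ is square. A
\emph{realization of $F$ over\/} $Z$ is a quadruple $(A,B,C,D)$ of constant
integer matrices such that, at every point of $\Omega$,
\begin{equation}\label{eq:real}
  \det(I-AZ)=1\quad\mbox{and}\quad F=D+CZ(I-AZ)^{-1}B.
\end{equation}
So $Fq$ is obtained from a vector $q$ by solving $\eta=AZ\eta+Bq$ and then
forming $CZ\eta+Dq$. The realization is \emph{strict\/} if $D=0$. This is
automatic if $F$ and $Z$ have a common zero in $\Omega$.

A function $D+CZB$ has a realization over $Z$, with $A=0$. The existence of a
(strict) realization is not affected if we multiply $F$ by constant matrices,
conjugate $Z$ by a permutation matrix, or enlarge $Z$ by a direct summand. The
following rules are standard in systems theory; cf.\ \cite[Chapter~10]{zdg}.
We include the proof because of the condition on the determinant.
\end{para}

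\begin{lem}\label{lem:rules}
The following statements hold for matrix functions on $\Omega$.

\begin{enumerate}\itemsep0pt
\item Let $F_i$ have a realization over $Z_i$ for $i=1,2$. Then
$F_1\oplus F_2$ and, whenever defined, $F_1+F_2$ and $F_1F_2$ have
realizations over $Z_1\oplus Z_2$. If both given realizations are strict, then
so are these.
\item Let $F$ have a strict realization over $Y$, and let $Y$ have a strict
realization over $Z$. Then $F$ has a strict realization over $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(a): Let $(A_i,B_i,C_i,D_i)$ be the given quadruples. Their direct sum
realizes $F_1\oplus F_2$, and $F_1+F_2$ arises from $F_1\oplus F_2$ by
multiplication with constant matrices. For the product take
\[
  A=\begin{pmatrix}A_1&B_1C_2\\0&A_2\end{pmatrix},\quad
  B=\begin{pmatrix}B_1D_2\\B_2\end{pmatrix},\quad
  C=\begin{pmatrix}C_1&D_1C_2\end{pmatrix},\quad D=D_1D_2.
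\]
Here $I-A(Z_1\oplus Z_2)$ is block triangular with determinant $1$.

(b): Let $(A,B,C,0)$ realize $F$ over $Y$, and let $(A',B',C',0)$ realize $Y$
over $Z$. Put $W:=C'Z(I-A'Z)^{-1}$, so that $Y=WB'$, and put
$A'':=A'+B'AC'$. Then
\[
  I-A''Z=(I-B'AW)(I-A'Z).
\]
This has determinant $1$, since $\det(I-B'AW)=\det(I-AWB')=\det(I-AY)$.
Moreover,
\[
  C'Z(I-A''Z)^{-1}B'=W(I-B'AW)^{-1}B'=Y(I-AY)^{-1}.
\]
Hence $(A'',B'B,CC',0)$ realizes $F$ over $Z$.
\end{proof}

\begin{para}\label{:size}
Now let $\Omega=X\times X$. A \emph{realization of size\/} $m$ is a
realization over a function of the form
\begin{equation}\label{eq:Z}
  Z(a,b)=\diag\big(\varphi_1(a)+\varphi_1(b),\ldots,
  \varphi_m(a)+\varphi_m(b)\big),
\end{equation}
where $\varphi_1,\ldots,\varphi_m:X\to\ZZ$ are arbitrary mappings. By
Lemma~\ref{lem:rules}~(a), sizes add up under direct sums, sums, and products.
If $\kappa:X'\to X$ is any mapping, then a (strict) realization of $F$ gives a
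(strict) realization of $(a,b)\mapsto F(\kappa(a),\kappa(b))$ of the same
size.
\end{para}

\section{Testing equality.}\label{se:equality}

\begin{para}\label{:Ns}
For $s\geq1$ we consider the matrix function
\begin{equation}
  N_s(a,b):=\Big(1-\prod_{l=0}^{s-1}(1-a_l-b_l)^2\Big)I_s
\end{equation}
on $X_s\times X_s$. It equals $0$ for $a=b$ and $I_s$ for $a\neq b$. By
Lemma~\ref{lem:rules}~(a), this formula gives a realization of size $2s^2$.
It is strict, as one sees at $a=b=0$.

Our aim is a realization of size $s^{1+o(1)}$. The saving comes from the next
lemma. It produces $K$ copies of the disjunction of $2d$ bits from only
$O(K(\log d)/d)$ copies of each bit, provided that either none or at least
half of the bits are equal to $1$.
\end{para}

\begin{lem}\label{lem:gadget}
Let $u\geq1$ be an integer, $d:=2^u$, and $j:=2u+4$. Let
$\Omega\subset\{0,1\}^{2d}$ consist of the zero vector and of all vectors with
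at most $d$ zero coordinates. Then there is a positive multiple $K$ of $d$,
with $K\leq2^{30u^2}$, such that the function on $\Omega$ which is $0$ at
$z=0$ and $I_K$ elsewhere has a strict realization over
\begin{equation}\label{eq:load}
  z_1I_\mu\oplus\cdots\oplus z_{2d}I_\mu
\end{equation}
for $\mu=2jK/d$.
\end{lem}

\begin{proof}
Let us say that a matrix function on $\Omega$ has \emph{load\/} at most $\mu$
if it has a realization over (\ref{eq:load}). Constants have load $0$, and
loads add up under direct sums, sums, and products.

Choose a prime $p$ with $2d<p<4d$. Let $\zeta$ be a primitive $p$-th root of
unity. The ring $\cO:=\ZZ[\zeta]$ has rank $r:=p-1$ over $\ZZ$. For
$1\leq i\leq2d$ put $\xi_i:=(\zeta^i-1)/(\zeta-1)$. For $i\neq l$ the element
$\xi_i-\xi_l=\zeta^l(\zeta^{i-l}-1)/(\zeta-1)$ is a cyclotomic unit.

We identify $\cO^d$ with the polynomials over $\cO$ of degree less than $d$ in
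an indeterminate $x$. Let $U:\cO^d\to\cO^{2d}$ be the evaluation at
$\xi_1,\ldots,\xi_{2d}$. With $e_i:=1-z_i$ we define the following matrix
functions over $\cO$:
\begin{align*}
  P&:=\diag(e_1,\ldots,e_{2d}),\\
  \Lambda_i&:=\prod_{l\neq i}
     \Big(z_l+e_l\,\frac{x-\xi_l}{\xi_i-\xi_l}\Big)\bmod x^d\ \in\cO^d,\\
  \Gamma&:=\Big(1-\prod_{l=1}^{2d}e_l\Big)
     \sum_{i=1}^{2d}e_i\Lambda_i\Lambda_i^\tr .
\end{align*}
Suppose that $z\neq0$ and $e_i=1$. At most $d-1$ factors of $\Lambda_i$ differ
from $1$, so the reduction modulo $x^d$ has no effect. Hence $\Lambda_i$ takes
the value $1$ at $\xi_i$ and the value $0$ at every other $\xi_l$ with
$e_l=1$. In other words, $PU\Lambda_i$ is the $i$-th unit vector. We obtain
\begin{equation}\label{eq:PUG}
  PU\Gamma U^\tr P=P\ \mbox{ for }z\neq0,\qquad
  P=I\mbox{ and }\Gamma=0\ \mbox{ for }z=0.
\end{equation}

We now fix a $\ZZ$-basis of $\cO$ and regard all $\cO$-linear mappings as
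integer matrices. We write $U'$ for the integer matrix which arises from
$U^\tr$. Then $P$ has order $2dr$ and load at most $r$. Multiplication by the
$l$-th factor of $\Lambda_i$ on $\cO[x]/(x^d)$ is an affine function of $z_l$
alone, so it has a realization over $z_lI_{dr}$. The same holds for its
transpose over $\cO$ and for $e_lI_{dr}$. Therefore each of $e_i\Lambda_i$,
$\Lambda_i^\tr$, and $(1-\prod_le_l)I_{dr}$ has load at most $dr$. It follows
that $\Gamma$, which has order $dr$, has load at most
$(4d+1)dr\leq5d\cdot dr$.

Let $F$ be a square matrix function of order $q$ and load at most $\mu$. Its
Kronecker power $F^{\otimes j}$ is a product of $j$ factors
$I\otimes F\otimes I$, each of which is, up to a permutation of the basis, a
direct sum of $q^{j-1}$ copies of $F$. So $F^{\otimes j}$ has load at most
$jq^{j-1}\mu$. Put $K:=(2dr)^j$. As $2^j=16d^2$, the loads of $P^{\otimes j}$
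and $\Gamma^{\otimes j}$ are at most
\[
  j(2dr)^{j-1}r=\frac{jK}{2d}\qquad\mbox{and}\qquad
  5dj(dr)^j=\frac{5jK}{16d}\leq\frac{jK}{2d},
\]
respectively. Consequently,
\begin{equation}\label{eq:gadget}
  I_K-P^{\otimes j}+
  P^{\otimes j}\,U^{\otimes j}\,\Gamma^{\otimes j}\,
  (U')^{\otimes j}\,P^{\otimes j}
\end{equation}
has load at most $2jK/d$. The last summand equals $(PU\Gamma U'P)^{\otimes j}$.
By (\ref{eq:PUG}), the function (\ref{eq:gadget}) is $I_K$ for $z\neq0$ and
$0$ for $z=0$. The latter shows that its realization is strict. Finally,
$K\leq(8d^2)^j=2^{(2u+3)(2u+4)}\leq2^{30u^2}$.
\end{proof}

\begin{prop}\label{prop:neq}
There is a constant $c_0$ such that, for every integer $v\geq0$, the function
$N_{2^v}$ has a strict realization of size at most $2^v\,\theta(v)$, where
\begin{equation}
  \theta(v):=c_0\,(2v+2)^{22\sqrt v}.
\end{equation}
\end{prop}

\begin{proof}
Let $2^v\gamma(v)$ be the least size of such a realization. It is finite by
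\ref{:Ns}. Put $c_0:=\max_{v<30}\gamma(v)$.

Let $v\geq30$, and apply Lemma~\ref{lem:gadget} with
$u:=\lfloor\sqrt{v/30}\rfloor$. Put $s:=2^v$ and $s':=s/d=2^{v-u}$. We have
$K\leq s$. We take the direct sum of $\lceil s/K\rceil\leq2s/K$ copies of the
function in that lemma and keep its first $s$ rows and columns. This shows
that the function on $\Omega$ which is $0$ at $z=0$ and $I_s$ elsewhere has a
strict realization over (\ref{eq:load}) for $\mu=4js/d=4js'$.

Next we use a Reed--Solomon code. Identify $X_{s'}$ with a field $\FF$ of
$2^{s'}\geq2d$ elements, and identify $X_s$ with the set of polynomials over
$\FF$ of degree less than $d$. Let $\kappa_1,\ldots,\kappa_{2d}:X_s\to X_{s'}$
be the evaluations at $2d$ distinct elements of $\FF$. Put $z_i(a,b):=0$ if
$\kappa_i(a)=\kappa_i(b)$, and $z_i(a,b):=1$ otherwise. Then $z(a,a)=0$, and
for $a\neq b$ the vector $z(a,b)$ has fewer than $d$ zero coordinates. So $z$
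maps $X_s\times X_s$ into $\Omega$, and $N_s$ has a strict realization over
\[
  Y(a,b):=\bigoplus_{i=1}^{2d}z_i(a,b)\,I_{4js'}.
\]
But $Y(a,b)$ is the direct sum of $8jd$ blocks of the form
$N_{s'}(\kappa_i(a),\kappa_i(b))$. By \ref{:size}, the function $Y$ has a
strict realization of size $8jd\,s'\gamma(v-u)$. By
Lemma~\ref{lem:rules}~(b), so has $N_s$. Since $8j\leq48u\leq2v$, we get
\begin{equation}\label{eq:recursion}
  \gamma(v)\leq2v\,\gamma(v-u).
\end{equation}
From $u\geq\frac12\sqrt{v/30}$ follows
\[
  \sqrt v-\sqrt{v-u}\geq\frac{u}{2\sqrt v}\geq\frac1{4\sqrt{30}}>\frac1{22}.
\]
So at most $22\sqrt v$ applications of (\ref{eq:recursion}) lead to an
argument less than $30$.
\end{proof}

\begin{para}\label{:prefix}
Let $\Pi_k$ be the diagonal $k\times k$ matrix function on $X_k\times X_k$
whose $i$-th diagonal entry, $i\in[0,k)$, is $1$ if $a_l=b_l$ for all
$l\leq i$, and $0$ otherwise. For $a\neq b$, the matrix $\Pi_k(a,b)$ is the
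projection onto the first $\delta(a,b)$ coordinates.
\end{para}

\begin{cor}\label{cor:prefix}
For $k=2^v$ the function $\Pi_k$ has a realization of size at most
$(v+1)2^v\,\theta(v)$.
\end{cor}

\begin{proof}
We have $\Pi_1=1-N_1$. Writing $a,b\in X_{2k}$ as pairs $(a',a'')$ and
$(b',b'')$ of elements of $X_k$, we have
\[
  \Pi_{2k}(a,b)=\Pi_k(a',b')\oplus\big(I_k-N_k(a',b')\big)\Pi_k(a'',b'').
\]
As $\theta$ is increasing, the assertion follows by induction from
Proposition~\ref{prop:neq}.
\end{proof}

\section{Square matrices.}\label{se:square}

\begin{para}\label{:setting}
The entries of (\ref{eq:Z}) are sums, whereas we need differences. The passage
between the two rests on the identities
\begin{equation}\label{eq:leibniz}
\begin{aligned}
  (a-b)(a+b)&=a^2-b^2,\\
  (a-b)(\alpha+\beta)+(\alpha-\beta)(a+b)&=2a\alpha-2b\beta
\end{aligned}
\end{equation}
in the commutative ring $\ZZ[t]$.

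A set $\{s_1,\ldots,s_m\}$ of $m$ integers is \emph{progression-free\/} if
$s_i+s_j=2s_l$ implies $i=j=l$. In Lemma~\ref{lem:embed} and
Proposition~\ref{prop:clique} we make the following assumptions:

\begin{itemize}\itemsep0pt
\item[(i)] $\Pi_k$ has a realization $(A,B,C,D)$ of size $m$, with $Z$ as in
(\ref{eq:Z}).
\item[(ii)] $M\geq k$ is an integer, and $[0,M)$ contains a progression-free
set $\{s_1,\ldots,s_m\}$.
\item[(iii)] $n\geq14M$.
\end{itemize}
We put $\ell:=2M$, and we let $T$ be as in \ref{:toeplitz}.
\end{para}

\begin{lem}\label{lem:embed}
There are $n\times n$ matrix functions $E$ and $S$ on $X_k\times X_k$ and a
constant $k\times n$ matrix $R$ with the following properties:

\begin{enumerate}\itemsep0pt
\item The non-zero rows of $E$, $S$, and $TE$ have indices in $[0,3\ell)$. The
entry of $S$ in position $(i,j)$ is zero for $i-j<k$.
\item $G:=S+TE+SE$ is a difference.
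\item $\det(I+E)=1$.
\item The columns of $V:=R(I+E)^{-1}$ with indices in $[3\ell,n-k)$ are zero.
For $i\in[0,k)$, column $n-1-i$ of $V$ equals column $i$ of $\Pi_k$.
\end{enumerate}
\end{lem}

\begin{proof}
Define $\iota:\ZZ^m\to\ZZ[t]$ by $\iota(\eta):=\sum_i\eta_it^{s_i}$. Let
$\rho:\ZZ[t]\to\ZZ^m$ assign to a polynomial its coefficients at
$t^{2s_1},\ldots,t^{2s_m}$. For $a,b\in X_k$ put
\[
  \alpha:=\sum_i\varphi_i(a)t^{s_i},\qquad\beta:=\sum_i\varphi_i(b)t^{s_i}.
\]
Since the $s_i$ form a progression-free set,
\begin{equation}\label{eq:hadamard}
  \rho\big((\alpha+\beta)\,\iota(\eta)\big)=Z(a,b)\,\eta
  \quad\mbox{for all }\eta\in\ZZ^m.
\end{equation}

Given $w=\sum_iw_it^i\in\ZZ[t]/(t^n)$, we define polynomials $g,h,y$ by
\[
  w\equiv g+ht^\ell+yt^{2\ell}\pmod{t^{2\ell+k}},\qquad
  \deg g,\ \deg h<\ell,\quad\deg y<k,
\]
and we put
\[
  q:=(w_{n-1},w_{n-2},\ldots,w_{n-k})^\tr,\qquad
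  \eta:=A\rho(h)+Bq,\qquad f:=\iota(\eta).
\]
All of these depend linearly on $w$ and are independent of $a$ and $b$. We
identify $\ZZ^k$ with the polynomials of degree less than $k$ and define
\begin{align*}
  Ew&:=-(a+b)f-(\alpha+\beta)f\,t^\ell-\big(C\rho(h)+Dq\big)t^{2\ell},\\
  Sw&:=(\alpha-\beta)g\,t^\ell,\\
  Rw&:=y.
\end{align*}
The polynomials $a,b,\alpha,\beta,f$ have degree less than $M$. So $(a+b)f$
and $(\alpha+\beta)f$ have degree less than $\ell$, and the three terms of
$Ew$ occupy the positions of $g$, $h$, and $y$, respectively.

(a): The degrees of $Ew$, $Sw$, and $TEw$ are less than $2\ell+k$, $2\ell+M$,
and $2\ell+2k$, respectively, and these numbers are at most $3\ell$. Moreover,
$St^j$ is divisible by $t^{j+\ell}$.

(b): We have $SEw=-(\alpha-\beta)(a+b)f\,t^\ell$. Hence (\ref{eq:leibniz})
gives
\begin{align*}
  Gw={}&(\alpha-\beta)g\,t^\ell-(a^2-b^2)f-2(a\alpha-b\beta)f\,t^\ell\\
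       &-(a-b)\big(C\rho(h)+Dq\big)t^{2\ell}.
\end{align*}
As $\alpha$ depends on $a$ in the same way as $\beta$ depends on $b$, each of
the four terms is a difference.

(c): The mapping $I+E$ changes only the coordinates in $g$, $h$, and $y$. The
changes depend only on $h$ and $q$, and $q$ is left fixed. So $I+E$ is block
triangular for a suitable order of the coordinates. The only diagonal block
which may differ from an identity matrix is
$h\mapsto h-(\alpha+\beta)\iota(A\rho(h))$. By the rule
$\det(I-W_1W_2)=\det(I-W_2W_1)$ and by (\ref{eq:hadamard}), its determinant is
$\det(I-AZ)=1$.

(d): For $j\in[3\ell,n-k)$ we have $Et^j=0$ and $Rt^j=0$, whence $Vt^j=0$. Now
let $i\in[0,k)$ and $(I+E)w=t^{n-1-i}$. Then $q$ is the $i$-th unit vector,
$h=(\alpha+\beta)f$, and $y=C\rho(h)+Dq$. By (\ref{eq:hadamard}),
$\rho(h)=Z\eta$. Thus $\eta=AZ\eta+Bq$ and $Rw=CZ\eta+Dq=\Pi_kq$.
\end{proof}

\begin{prop}\label{prop:clique}
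Under the assumptions of \textup{\ref{:setting}} we have $\omega(n)\geq2^k$.
\end{prop}

\begin{proof}
Let $J$ be the permutation matrix with $Jt^i=t^{n-1-i}$. For an $n\times n$
matrix $F$ put $F^*:=JF^\tr J$. This operation reverses products, and it moves
the entry in position $(i,j)$ to position $(n-1-j,n-1-i)$. In particular, it
preserves the value of $i-j$, and $T^*=T$.

Let $H(a,b)$ be the $k\times k$ matrix with entries $a_{i+j+1}-b_{i+j+1}$,
where $i,j\in[0,k)$. With the notation of Lemma~\ref{lem:embed}, the function
\begin{equation}\label{eq:L}
  L:=T+G+G^*+JR^\tr HR
\end{equation}
is a difference. By \ref{:difference}, it suffices to show that $L(a,b)$ is
unimodular for $a\neq b$. We fix such a pair and put $\delta:=\delta(a,b)<k$.

By Lemma~\ref{lem:embed}~(a), the matrix $T':=T+S+S^*$ is $\delta$-triangular.
The non-zero rows of $E$ and $G$ have indices in $[0,3\ell)$, and the non-zero
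columns of $E^*$ and $S^*$ have indices in $[n-3\ell,n)$. These intervals are
disjoint, so $S^*E=0$ and $E^*G=0$. Therefore
\[
  (I+E^*)T'(I+E)=(I+E^*)(T+S^*+G)=T+G+G^*.
\]
From $R=V(I+E)$ we get $JR^\tr=(I+E^*)JV^\tr$. Altogether,
\begin{equation}\label{eq:factor}
  L=(I+E^*)(T'+Y)(I+E),\qquad\mbox{where }Y:=JV^\tr HV.
\end{equation}
The two outer factors have determinant $1$ by Lemma~\ref{lem:embed}~(c).

It remains to apply Lemma~\ref{lem:corner} with $w=3\ell$; note that
$n\geq7\ell\geq6\ell+\delta$. By Lemma~\ref{lem:embed}~(d) and \ref{:prefix},
the non-zero columns of $V$ have indices in $[0,3\ell)\cup[n-\delta,n)$. This
gives conditions (a) and (b) of Lemma~\ref{lem:corner}. For $i\in[0,\delta)$,
column $n-1-i$ of $V$ is the $i$-th unit vector. So, for $i,j\in[0,\delta)$,
the entry of $Y$ in position $(i,n-1-j)$ equals $a_{i+j+1}-b_{i+j+1}$. This is
$0$ for $i+j<\delta-1$ and $\pm1$ for $i+j=\delta-1$, which gives
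condition~(c).
\end{proof}

\noindent We can now prove (\ref{eq:main}) in a quantitative form.

\begin{thm}\label{thm:main}
For all sufficiently large $n$, the largest size $\omega(n)$ of an exceptional
clique in $\Mat_n(\ZZ)$ satisfies
\begin{equation}\label{eq:bound}
  \frac{n}{(\log n)^{23\sqrt{\log n}}}\ \leq\ \log\omega(n)\ \leq\ n.
\end{equation}
In particular, for every $\eps>0$ and all sufficiently large $n$ there are at
least $2^{n^{1-\eps}}$ integer $n\times n$ matrices whose pairwise differences
have determinant $\pm1$.
\end{thm}

\begin{proof}
The upper bound was noted in \ref{:difference}. For the lower bound put
\[
  \lambda:=\log n,\quad
  v:=\big\lceil\lambda-23\sqrt\lambda\,\log\lambda\big\rceil,\quad
  k:=2^v,\quad M:=\lfloor n/14\rfloor.
\]
For large $n$ we have $0\leq v\leq\lambda$ and $k\leq M$. By
Corollary~\ref{cor:prefix}, the function $\Pi_k$ has a realization of size $m$
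with
\[
  \log m\leq v+(22+o(1))\sqrt\lambda\,\log\lambda
  =\lambda-(1+o(1))\sqrt\lambda\,\log\lambda.
\]
Behrend's theorem \cite{behrend} states that $[0,M)$ contains a
progression-free set with at least $M\,2^{-c_1\sqrt{\log M}}$ elements, where
$c_1$ is an absolute constant. The logarithm of this number is
$\lambda-O(\sqrt\lambda)$, which exceeds $\log m$ for large $n$. So the
assumptions of \ref{:setting} are satisfied, and Proposition~\ref{prop:clique}
gives $\log\omega(n)\geq2^v\geq n\,\lambda^{-23\sqrt\lambda}$.
\end{proof}

\begin{rem}
Let $F_1,\ldots,F_N$ be an exceptional clique in $\Mat_n(\ZZ)$. The graphs of
the $F_i$ are pairwise complementary direct summands of $\ZZ^{2n}$. So
$\ZZ^{2n}$ has $2^{n^{1-o(1)}}$ pairwise complementary direct summands.

The clique also gives a way of sharing a secret $x\in\mathcal A^n$, where
$\mathcal A$ is any finite abelian group; cf.\ \cite{bc}. The $i$-th of $N$
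players receives $r+F_ix$, with $r\in\mathcal A^n$ uniformly random. One share
reveals nothing about $x$, and any two shares determine it. Each share is as
long as the secret. By Theorem~\ref{thm:main}, a length of
$n=(\log N)^{1+o(1)}$ group elements suffices.
\end{rem}

\section{Rectangular matrices.}\label{se:rect}

\begin{para}
Let $1\leq d\leq m\leq n$. We write $\omega(n,m,d)$ for the largest size of a
set of integer $n\times m$ matrices such that the difference of any two
distinct members has rank at least $d$ modulo every prime. Thus
$\omega(n,n,n)=\omega(n)$. This is the only case in which the matrices of rank
less than $d$ form a hypersurface. In all other cases the number can be
determined exactly.
\end{para}

\begin{thm}\label{thm:rect}
Let $1\leq d\leq m\leq n$ and $d<n$. Then $\omega(n,m,d)=2^{\,n(m-d+1)}$.
\end{thm}

\begin{proof}
Put $N:=2^{n(m-d+1)}$. If two matrices agree modulo $2$ in their first $m-d+1$
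columns, then their difference has rank less than $d$ modulo $2$. Hence
$\omega(n,m,d)\leq N$.

Conversely, let $F_1,\ldots,F_N$ be $n\times m$ matrices whose entries are
independent indeterminates over $\ZZ$. For $i<j$ let $\fa_{ij}$ be the ideal
generated by the $d\times d$ minors of $F_i-F_j$, and let $\fa$ be the product
of all these ideals. Over any field, the zeros of $\fa$ are the tuples for
which some $F_i-F_j$ has rank less than $d$. Over $\CC$ they form a set of
codimension $(n-d+1)(m-d+1)\geq2$.

For each prime $p$ there is a tuple over $\FF_p$ which is not a zero of $\fa$.
This follows from the construction of Delsarte \cite{delsarte} and Gabidulin
\cite{gabidulin}: Restrict the $\FF_p$-linear mappings
\[
  \FF_{p^n}\to\FF_{p^n}:x\mapsto\sum_{i=0}^{m-d}c_ix^{p^i},
  \qquad c_i\in\FF_{p^n},
\]
to a fixed subspace of dimension $m$. Unless all $c_i$ vanish, the kernel has
dimension at most $m-d$. So we get $p^{n(m-d+1)}\geq N$ matrices whose
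pairwise differences have rank at least $d$.

By Theorem~\ref{thm:sa} in the Appendix, there is an integer tuple which is
not a zero of $\fa$ modulo any prime. Its members form the required set.
\end{proof}

\noindent By the Smith normal form, an integer $n\times m$ matrix has an
integer left inverse if, and only if, it has rank $m$ modulo every prime. So
the case $d=m$ reads as follows.

\begin{cor}\label{cor:rect}
Let $1\leq m<n$. The largest set of integer $n\times m$ matrices whose
pairwise differences have integer left inverses has exactly $2^n$ elements.
\end{cor}

\section{Appendix.}

\begin{para}
The complement of a closed subset of codimension at least two in affine space
satisfies strong approximation; see Cao and Xu \cite{cx} and Wei
\cite[Lemma~1.1]{wei}. We need only the following consequence, for which we
give a direct argument.
\end{para}

\begin{thm}\label{thm:sa}
Let $\fa$ be an ideal of $\ZZ[x_1,\ldots,x_r]$, $r\geq2$, whose zero set in
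$\CC^r$ has codimension at least $2$. Suppose that for each prime $p$ some
point of $\FF_p^r$ is not a zero of $\fa$. Then some point of $\ZZ^r$ is not a
zero of $\fa$ modulo any prime.
\end{thm}

\begin{proof}
Choose $g\in\fa$, $g\neq0$, of total degree $e$. After a substitution
$x_i\mapsto x_i+c_ix_r$ $(i<r)$ with suitable integers $c_i$, we may assume
that $x_r^e$ has a coefficient $c\neq0$ in $g$. The quotient of
$\QQ[x_1,\ldots,x_r]$ by the ideal generated by $\fa$ has dimension at most
$r-2$. So $\fa$ also contains a non-zero $h\in\ZZ[x_1,\ldots,x_{r-1}]$.

Let $\mathcal P$ be the finite set of primes $p$ with $p\mid c$ or $p\leq e$.
For each $p\in\mathcal P$ fix a point $(y_p,z_p)\in\FF_p^{r-1}\times\FF_p$
which is not a zero of $\fa$. Choose $y\in\ZZ^{r-1}$ such that $h(y)\neq0$ and
$y\equiv y_p$ modulo $p$ for all $p\in\mathcal P$. For each prime
$p\notin\mathcal P$ which divides $h(y)$, the polynomial $g(y,x_r)$ is
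non-zero modulo $p$ and has degree $e<p$. So there is a $z_p\in\FF_p$ with
$g(y,z_p)\neq0$. Let $z$ be an integer which is congruent to $z_p$ modulo $p$
for the finitely many primes considered. Then $(y,z)$ is not a zero of $\fa$
modulo these primes, and it is not a zero of $h$ modulo any other prime.
\end{proof}

\end{document}
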